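\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand\md{\textrm{\upshape mod }}

\begin{document}
\title[Goldbach Averages in Arithmetic Progressions]
{Goldbach Averages in Arithmetic Progressions and zeros of $L$-functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhowmik, Halupczok, Matsumoto and Suzuki bounded the error in the average number
of Goldbach representations in arithmetic progressions by means of the zeros of
Dirichlet $L$-functions, and proved a converse under a conjecture on distinct zeros.
We derive both results from one mean square estimate, without the circle method
and without zero-free regions.
The same approach removes an alternative that their converse left open.
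\end{abstract}

\maketitle

\section{Introduction and Results}\label{Intro}

The number of ways of writing an integer as a sum of two primes is much easier to
study on average than individually, and its average is governed by the zeros of
$\zeta(s)$. Fujii \cite{Fuj} evaluated the average up to $x$ with an error
$O(x^{3/2})$ under the Riemann Hypothesis, and Granville \cite{Gra} stated that an
error of essentially this size implies the hypothesis in turn.

When the summands are confined to reduced classes $a$ and $b$ modulo $q$, the
corresponding sum is
\[
S(x;q,a,b)=\sum_{\substack{\ell+m\le x\\ \ell\equiv a,\ m\equiv b\,(\md q)}}
\Lambda(\ell)\Lambda(m),
\]
which was considered by R\"uppel \cite{Rup} and Suzuki \cite{Suz}.
Call a zero of a Dirichlet $L$-function non-trivial if its real part lies in $(0,1)$.
Let $B_q$ be the supremum of the real parts of the non-trivial zeros of all
$L(s,\chi)$ with $\chi\ (\md q)$, so that $1/2\le B_q\le1$.
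The Distinct Zero Conjecture (DZC) of \cite{BHMS} is the following statement.
\begin{quote}
\textit{A non-trivial zero other than $1/2$ is never shared by the $L$-functions
of two different characters to the same modulus.}
\end{quote}
Our purpose is to give a short proof of the main theorem of Bhowmik, Halupczok,
Matsumoto and Suzuki.

\begin{thm}[{\cite[Theorem 1]{BHMS}}]\label{Main}
Suppose that $(ab,q)=1$.
\begin{enumerate}
\item With an absolute implied constant,
\begin{equation}\label{direct}
S(x;q,a,b)=\frac{x^2}{2\varphi(q)^2}+O(x^{1+B_q})\qquad(x\ge2).
\end{equation}
\item Assume {\upshape DZC} and
\begin{equation}\label{nonvanishing}
\chi(a)+\chi(b)\neq0\quad\text{for every }\chi\ (\md q).
\end{equation}
Suppose that $1/2\le d<1$ and that, for each $\varepsilon>0$,
\begin{equation}\label{assumed}
S(x;q,a,b)=\frac{x^2}{2\varphi(q)^2}+O_{q,\varepsilon}(x^{1+d+\varepsilon})
\qquad(x\ge2).
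\end{equation}
Then either $B_q\le d$ or $B_q=1$. When $a=b$, the conclusion is $B_q\le d$.
\end{enumerate}
\end{thm}

In \cite{BHMS} both parts are deduced from an explicit formula for $S(x;q,a,b)$.
That formula is proved by the circle method, using Gallagher's lemma and a mean
value theorem for primes in short intervals. The Vinogradov--Korobov region and
Siegel's theorem are used to free \eqref{direct} of logarithms, and the case $a=b$
takes a second application of the circle method, based on an idea of Ruzsa
(see also \cite{BR} and the survey \cite{BH}).

None of these steps is needed here. For (1) we use the fact that the integral of $S$
is the convolution of two Chebyshev functions. Its only delicate term is the
convolution of their remainders, which the Cauchy--Schwarz inequality bounds with no
loss of $\log x$. Monotonicity then leads back to $S$. For (2) we take the Laplace
transform on the positive real axis, where the convolution becomes a product.
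In this form the problem also yields the following supplement.

\begin{thm}\label{Supplement}
Under the hypotheses of Theorem~\ref{Main}~{\upshape(2)} we have $B_q\le d$,
whether or not $a=b$.
\end{thm}

\begin{rem}
Under DZC and \eqref{nonvanishing}, the formula \eqref{assumed} with $d=1/2$ is
therefore equivalent to the Generalized Riemann Hypothesis (GRH) modulo $q$.
This was obtained in \cite{BHMS} only for $a=b$. Our constant in \eqref{direct} is
effective. We do not reprove the finer explicit formula \cite[Theorem 2]{BHMS}.
\end{rem}

\begin{rem}
A recent preprint \cite{OAI} asserts that $B_q\le7/8$, and a formalized proof of GRH
has since been released by Alp\"oge with Claude (see \cite{Ban}). The former rules out
$B_q=1$, and the latter gives the conclusion of (2) outright. Both lie far deeper than
the theorems above, and we use neither.
\end{rem}

Several of our ingredients are known.
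Lemma~\ref{Cramer} is Cram\'er's mean square estimate \cite{Cra},
\cite[Theorem 13.5]{MV}, with the usual proof made uniform in $q$ and $B_q$; under GRH
see \cite[Lemma 2]{GV}.
The expression of Ces\`aro means as convolutions is used by Cantarini, Gambini and
Zaccagnini \cite{CGZ}, and recovering a monotonic function from its integral is
classical \cite[p.~64]{Ing}.
The closest short arguments concern $q=1$.
Billington, Cheng, Schettler and Suriajaya \cite[Proposition 1]{BCSS} give an elementary
bound which yields \eqref{direct} up to a factor $(\log x)^2$.
Goldston and Suriajaya \cite{GS} work with the Laplace transform on the real axis, and
Han \cite{Han} extracts roots there and notes that the Mellin transform then gives a
zero-free half-plane. Our treatment of $a=b$ is this real-variable form of Ruzsa's idea.
The Mellin transform in question goes back to Hardy and Littlewood \cite{HL}.
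What we add is the combination that gives \eqref{direct} uniformly and without
logarithms, and the treatment of $a\ne b$.

Section~\ref{Prelim} contains the mean square estimate. The two parts of
Theorem~\ref{Main} are proved in Sections~\ref{Asymp} and~\ref{Converse}.
Section~\ref{Exclusion} is needed only for Theorem~\ref{Supplement}.

\section{Preliminaries on primes and zeros}\label{Prelim}

The letter $\rho=\beta+i\gamma$ runs over the non-trivial zeros of $L(s,\chi)$ with
multiplicity, and $\sigma=\Re s$. Let $\delta_0(\chi)$ be $1$ if $\chi$ is principal
and $0$ if not. For $(a,q)=1$ and $u\ge0$ put
\[
\psi_a(u)=\sum_{\substack{n\le u\\ n\equiv a\,(\md q)}}\Lambda(n),\qquad
E_a(u)=\psi_a(u)-\frac{u}{\varphi(q)},
\]
\[
E(u,\chi)=\sum_{n\le u}\chi(n)\Lambda(n)-\delta_0(\chi)u .
\]
We abbreviate $S(x)=S(x;q,a,b)$ and $\mathcal L=\log2q$.
In this section and the next, all implied constants are absolute.

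We start from three textbook results.

\begin{lem}[{\cite[Theorems 10.13 and 10.17]{MV}}]\label{count}
For $\chi\ (\md q)$ and $T\ge0$, there are $O(\log(q(T+2)))$ zeros $\rho$ with
$T\le|\gamma|\le T+1$.
\end{lem}

\begin{lem}[{\cite[Theorems 12.5 and 12.10]{MV}}]\label{explicit}
For each primitive $\chi\ (\md q)$, $q\ge1$, there is a number $C(\chi)$ such that
\[
E(u,\chi)=-\sum_{|\gamma|\le X}\frac{u^\rho}{\rho}+C(\chi)+O\bigl((\log qX)^2\bigr)
\qquad(2\le u\le X).
\]
\end{lem}

The same formula holds for imprimitive $\chi$. Indeed, passing to the primitive
character that induces $\chi$ preserves the non-trivial zeros and changes $E(u,\chi)$
by at most $\sum_{p\mid q}\log u\ll(\log qX)^2$.

\begin{lem}[{Brun--Titchmarsh, \cite[Theorem 3.9]{MV}}]\label{BT}
If $(a,q)=1$ and $x\ge2q$, the number of primes $p\le x$ with $p\equiv a\ (\md q)$ is
$\ll x/(\varphi(q)\log(x/q))$.
\end{lem}

It follows that, for all $q\ge1$ and $x\ge2$,
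\begin{equation}\label{upper}
\psi_a(x)\ll\frac{x}{\varphi(q)}+x^{1/2}\log x .
\end{equation}
For $2q\le x^{1/2}$ this is Lemma~\ref{BT}, since higher prime powers contribute at most
$x^{1/2}\log x$. For $2q>x^{1/2}$ it follows from $\psi_a(x)\le(x/q+1)\log x$.

We now prove the estimate on which both parts of Theorem~\ref{Main} rest.

\begin{lem}\label{Cramer}
For $(a,q)=1$ and $X>0$,
\[
\int_0^XE_a(u)^2\,du\ll\mathcal L^4X^{1+2B_q},\qquad
\int_0^X|E_a(u)|\,du\ll\mathcal L^2X^{1+B_q}.
\]
\end{lem}

\begin{proof}
The second bound follows from the first by the Cauchy--Schwarz inequality.
Since $E_a(u)$ is the mean of $\overline{\chi(a)}E(u,\chi)$ over $\chi\ (\md q)$, it
suffices to prove the first with $|E(u,\chi)|^2$ in place of $E_a(u)^2$.
The range $u<2$ is acceptable because $|E(u,\chi)|\le u$ there.

Let $2\le u\le X$. We eliminate $C(\chi)$ by applying Lemma~\ref{explicit} at $u$ and
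at $2$ and subtracting:
\[
E(u,\chi)=-\sum_{|\gamma|\le X}\frac{u^\rho-2^\rho}{\rho}+O\bigl((\log qX)^2\bigr).
\]
By Lemma~\ref{count} there are $O(\mathcal L)$ zeros with $|\gamma|<1$, and each
contributes a term of size $|\int_2^uv^{\rho-1}dv|\le2X^{B_q}$. By the same lemma, the
terms $2^\rho/\rho$ of the other zeros add up to $O((\log qX)^2)$.
As $(\log qX)^2\ll\mathcal L^2X^{1/2}$, we obtain
\[
E(u,\chi)=-Z(u)+O(\mathcal L^2X^{B_q}),\qquad
Z(u)=\sum_{1\le|\gamma|\le X}\frac{u^\rho}{\rho}.
\]
It remains to integrate $|Z|^2$. Group the pairs of zeros $\rho,\rho'$ occurring in $Z$
according to $m=\lfloor|\gamma|\rfloor$ and $n=\lfloor|\gamma'|\rfloor$, and note that
$|1+\rho+\overline{\rho'}|\gg1+|m-n|$. By symmetry and Lemma~\ref{count},
\begin{align*}
\int_0^X|Z(u)|^2\,du
&=\sum_{\rho,\rho'}
\frac{X^{1+\rho+\overline{\rho'}}}{\rho\,\overline{\rho'}\,(1+\rho+\overline{\rho'})}\\
&\ll\mathcal L^2X^{1+2B_q}\sum_{m\ge1}\frac{(\log2m)^2}{m}
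\sum_{n=1}^m\frac1{n(m+1-n)}.
\end{align*}
The inner sum equals $\frac{2}{m+1}\sum_{n\le m}\frac1n\ll(\log 2m)/m$, so the series
converges.
\end{proof}

\section{The asymptotic formula for $S(x;q,a,b)$}\label{Asymp}

In place of an explicit formula we use the following identity.

\begin{prop}\label{identity}
Let
\[
M(u)=\frac{u^2}{2\varphi(q)^2}+\frac1{\varphi(q)}\int_0^u\bigl(E_a(v)+E_b(v)\bigr)\,dv.
\]
Then for $y\ge0$,
\begin{equation}\label{convolution}
\int_0^y\bigl(S(u)-M(u)\bigr)\,du=\int_0^yE_a(u)E_b(y-u)\,du.
\end{equation}
\end{prop}

\begin{proof}
We have
\[
\int_0^yS(u)\,du=\int_0^y\psi_a(u)\psi_b(y-u)\,du,
\]
because on either side a pair $\ell\equiv a$, $m\equiv b\ (\md q)$ has weight
$\Lambda(\ell)\Lambda(m)\max(y-\ell-m,0)$.
Insert $\psi_a(u)=u/\varphi(q)+E_a(u)$, and likewise for $b$. Apart from the right-hand
side of \eqref{convolution}, the resulting terms are
\[
\frac{y^3}{6\varphi(q)^2}
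+\frac1{\varphi(q)}\int_0^y(y-v)\bigl(E_a(v)+E_b(v)\bigr)\,dv
=\int_0^yM(u)\,du.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} {\upshape(1)}]
If $\varphi(q)>x^{1-B_q}$, then $x^2/\varphi(q)^2\le x^{1+B_q}$, and by \eqref{upper}
\[
0\le S(x)\le\psi_a(x)\psi_b(x)\ll\frac{x^2}{\varphi(q)^2}+x(\log x)^2\ll x^{1+B_q}.
\]
Thus \eqref{direct} holds in this case.

Otherwise put $h=\varphi(q)x^{B_q}\le x$, and let $I$ be either $[x-h,x]$ or $[x,x+h]$.
By the Cauchy--Schwarz inequality and Lemma~\ref{Cramer}, the right-hand side of
\eqref{convolution} is $O(\mathcal L^4x^{1+2B_q})$ for $0\le y\le2x$.
Using this at both endpoints of $I$, we get
\[
\frac1h\int_I\bigl(S(u)-M(u)\bigr)\,du
\ll\frac{\mathcal L^4x^{1+2B_q}}{h}=\frac{\mathcal L^4}{\varphi(q)}x^{1+B_q}.
\]
Lemma~\ref{Cramer} also shows that, for $u\in I$,
\[
M(u)-\frac{x^2}{2\varphi(q)^2}
\ll\frac{hx}{\varphi(q)^2}+\frac{\mathcal L^2}{\varphi(q)}x^{1+B_q}
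\ll\frac{\mathcal L^4}{\varphi(q)}x^{1+B_q}.
\]
Since $\mathcal L^4\ll\varphi(q)$, the mean of $S$ over each of the two intervals is
$x^2/(2\varphi(q)^2)+O(x^{1+B_q})$. As $S$ is non-decreasing, $S(x)$ lies between these
two means.
\end{proof}

\section{From $S(x;q,a,b)$ to the zeros}\label{Converse}

From now on we assume the hypotheses of Theorem~\ref{Main}~(2). We let $\theta$ be any
number with $d<\theta<1$, and implied constants may depend on $q,a,b$ and $\theta$.
For $t>0$ define
\[
f_a(t)=\varphi(q)\,t\sum_{n\equiv a\,(\md q)}\Lambda(n)e^{-nt}\ge0,\qquad
r_a(t)=f_a(t)-1.
\]
The zeros are detected by the Mellin transform of $r_a+r_b$.

\begin{prop}\label{Mellin}
The function
\[
H(s)=\int_0^1\bigl(r_a(t)+r_b(t)\bigr)t^{s-2}\,dt\qquad(\sigma>1)
\]
extends meromorphically to $\sigma>0$. It has a pole at every zero $\rho$, with
$\beta>1/2$, of every $L(s,\chi)$ with $\chi\ (\md q)$.
In particular, for $\kappa\ge1/2$,
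\begin{equation}\label{criterion}
r_a(t)+r_b(t)\ll t^{1-\kappa}\quad(0<t\le1)\qquad\Longrightarrow\qquad B_q\le\kappa.
\end{equation}
\end{prop}

\begin{proof}
For $\sigma>1$, termwise integration and the orthogonality of characters give
\[
\int_0^\infty f_a(t)t^{s-2}\,dt
=\varphi(q)\Gamma(s)\sum_{n\equiv a\,(\md q)}\frac{\Lambda(n)}{n^s}
=-\Gamma(s)\sum_{\chi\,(\md q)}\overline{\chi(a)}\frac{L'}{L}(s,\chi).
\]
Hence
\begin{multline}\label{continuation}
H(s)=-\Gamma(s)\sum_{\chi\,(\md q)}
\bigl(\overline{\chi(a)}+\overline{\chi(b)}\bigr)\frac{L'}{L}(s,\chi)\\
-\frac2{s-1}-\int_1^\infty\bigl(f_a(t)+f_b(t)\bigr)t^{s-2}\,dt.
\end{multline}
The last integral is entire, since $f_a$ and $f_b$ decay exponentially. This gives the
continuation. By DZC, a zero $\rho$ with $\beta>1/2$ belongs to just one character
$\chi$. If its multiplicity is $m$, the residue of $H$ at $\rho$ is
$-m\Gamma(\rho)(\overline{\chi(a)}+\overline{\chi(b)})$, which is non-zero by
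\eqref{nonvanishing}. Finally, the bound in \eqref{criterion} makes the integral defining
$H$ holomorphic for $\sigma>\kappa$, so no zero has $\beta>\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} {\upshape(2)}]
We have $S(u)=u^2/(2\varphi(q)^2)+O(u^{1+\theta})$ for all $u>0$, by \eqref{assumed} if
$u\ge2$ and trivially if $u<2$. Multiplying the two series and summing by parts, we find
\begin{equation}\label{product}
f_a(t)f_b(t)=\varphi(q)^2t^3\int_0^\infty S(u)e^{-tu}\,du=1+O(t^{1-\theta}).
\end{equation}

If $a=b$, then since $f_a\ge0$,
\[
|r_a(t)|\le|f_a(t)-1|\,(f_a(t)+1)=|f_a(t)^2-1|\ll t^{1-\theta}.
\]
So $B_q\le\theta$ by \eqref{criterion}, and letting $\theta\to d$ gives $B_q\le d$.

For general $a,b$, partial summation gives
$r_a(t)=\varphi(q)t^2\int_0^\infty E_a(u)e^{-tu}\,du$. Therefore, by Lemma~\ref{Cramer},
\[
|r_a(t)|\le\varphi(q)t^3\int_0^\infty\Bigl(\int_0^X|E_a(u)|\,du\Bigr)e^{-tX}\,dX
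\ll t^{1-B_q},
\]
and the same holds for $r_b$. Together with \eqref{product} this yields
\[
r_a+r_b=(f_af_b-1)-r_ar_b\ll t^{1-\theta}+t^{2-2B_q}.
\]
Now \eqref{criterion} shows that $B_q\le\max(\theta,2B_q-1)$.
If $B_q<1$, then $2B_q-1<B_q$, so $B_q\le\theta$. Letting $\theta\to d$ we obtain
$B_q\le d$, and Theorem~\ref{Main} is proved.
\end{proof}

\section{Exclusion of $B_q=1$ for all $a,b$}\label{Exclusion}

When $a\ne b$, the square root of \eqref{product} determines neither factor. It does,
however, bound their sum from below, and by Landau's theorem a one-sided bound is
enough. We state that theorem after the substitution $x=1/t$.

\begin{lem}[{Landau, \cite[Lemma 15.1]{MV}}]\label{Landau}
Let $g$ be continuous and non-negative on $(0,1]$, and let $\sigma_c<\infty$ be the
abscissa of convergence of $\int_0^1g(t)t^{s-2}\,dt$. The integral is holomorphic for
$\sigma>\sigma_c$. If $\sigma_c$ is finite, it has no holomorphic continuation to a
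neighbourhood of $s=\sigma_c$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{Supplement}]
In \eqref{continuation} the pole at $s=1$ coming from the principal character is
cancelled by $-2/(s-1)$, and $L(1,\chi)\ne0$ for the other characters. Thus $H$ is
holomorphic at $s=1$. We may therefore fix $\theta\in(d,1)$ so close to $1$ that $H$ is
holomorphic at every real $s>\theta$.

By the inequality of the arithmetic and geometric means and \eqref{product}, there is a
constant $K>0$ such that
\[
f_a+f_b\ge2\sqrt{f_af_b}\ge2\min(1,f_af_b)\ge2-Kt^{1-\theta}.
\]
Hence $g(t)=r_a(t)+r_b(t)+Kt^{1-\theta}$ is non-negative, and for $\sigma>1$
\[
\int_0^1g(t)t^{s-2}\,dt=H(s)+\frac{K}{s-\theta}.
\]
The right-hand side is meromorphic for $\sigma>0$ and has no real pole greater than
$\theta$. By Lemma~\ref{Landau}, the integral has abscissa of convergence at most
$\theta$, so $H$ is holomorphic for $\sigma>\theta$. Proposition~\ref{Mellin} now gives
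$B_q\le\theta<1$, and then $B_q\le d$ by Theorem~\ref{Main}~(2).
\end{proof}

\end{document}
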